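\documentclass[10pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[round]{natbib}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Exact minimax confidence spheres\\ for conditionally constrained means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
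We determine how accurately the mean of a random vector can be estimated at exponentially high confidence, when all that is assumed is a bound $\sigma^2$ on its directional variances. Our main result is a pathwise inequality for a reweighted sample mean, defined by a convex programme with a single parameter $R$: if it lies at distance $R\sigma$ from a candidate mean, then some quadratic e-variable for that candidate multiplies the capital by $(1+R^2)^{n/2}$. Consequently, in every dimension and every norm, the minimax probability of an error of size $R\sigma$ decays with exponent exactly $\frac12\log(1+R^2)$. The estimator does not use $\sigma$, and neither martingale dependence nor continuous monitoring changes the exponent. We further prove dimension-free bounds, which identify the minimax radius as $(1+o(1))\,\sigma\sqrt{\delta^{-2/n}-1}$ whenever $\log(1/\delta)$ is $O(n)$ and dominates the effective dimension. On the real line, the estimator is Student-$t$ maximum likelihood. Earlier exact results concerned scalar data with a known moment bound, or the Gaussian limit $R\to0$.
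\end{abstract}

\section{Introduction}
Anytime-valid inference builds tests and confidence sets from \emph{e-variables}, non-negative statistics with null expectation at most one \citep{ramdas2025}. Multiplying predictably chosen e-variables produces a test supermartingale, which by Ville's inequality is unlikely ever to become large \citep{ville1939}. For hypotheses given by moment constraints, the available e-variables are now well understood \citep{larsson2025}. For their conditional versions, \citet{clerico2026} proved that predictable products of affine functions of the constraints form a complete class of e-processes.

A complete class says where to look for an optimal procedure. It does not say which procedure is optimal, or how accurate it is. The basic example is the mean of a random vector with bounded covariance. Here the minimal complete class consists of products of quadratic factors, and \citet{clerico2026} notes that it may be hard to extract explicit confidence spheres from them. The difficulty is geometric. A bet excludes candidate means one direction at a time, which controls the \emph{diameter} of the confidence set. A confidence sphere requires control of its \emph{radius}. Passing from half the diameter to the radius may cost a factor close to $\sqrt2$ in Euclidean space, and close to $2$ in other norms. Under adversarial contamination the Euclidean factor is a real loss \citep{gupta2024}. We show that under random sampling no such factor appears in the error exponent, for any norm and any size of error.

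\paragraph{Main contribution.}
Let $\|\cdot\|$ be any norm on $\R^d$, with dual norm $\|\cdot\|_*$. For a probability vector $w$ on the sample $x_1,\dots,x_n$, let $V(w)$ be the largest $w$-variance of a linear functional of dual norm one. Given $R>0$, our estimator is $\hat\mu_{n,R}=\sum_i\hat w_ix_i$, where $\hat w$ minimises
\begin{equation}\label{eq:est}
-\frac1n\sum_{i=1}^n\log(nw_i)+p\log V(w)\,,\qquad p=\frac12\left(1-\frac{R}{\sqrt{1+R^2}\,\arsinh R}\right).
\end{equation}
This problem is convex in $\log w$. Suppose that each observation has conditional mean $\mu$ given the past, and conditional variance at most $\sigma^2$ along every functional of dual norm one. We prove that
\begin{equation}\label{eq:intro}
P\big(\|\hat\mu_{n,R}-\mu\|\geq R\sigma\big)\leq e\,(n+1)^{(d+1)(d+2)/2}\,(1+R^2)^{-n/2}
\end{equation}
for all $n$, $R$ and $\sigma$, together with a time-uniform version (Theorem \ref{thm:anynorm}). The base $(1+R^2)^{-1/2}$ cannot be improved, even by an estimator that knows $\sigma$ and is given i.i.d.\ scalar data. The minimax exponent is therefore the same in all finite-dimensional normed spaces, and one estimator attains it at all scales.

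We then replace the polynomial factor by a dimension-free one (Theorem \ref{thm:dimfree}). Write $L=\log(1/\delta)$. If $L=O(n)$ and the effective dimension is $o(L)$, the minimax radius at confidence $1-\delta$ is
$$(1+o(1))\,\sigma\sqrt{e^{2L/n}-1}$$
(Theorem \ref{thm:minimax}). Time-uniformity costs only an iterated logarithm added to $L$.

All of this rests on a deterministic inequality (Theorem \ref{thm:path}). It says that if $\hat\mu_{n,R}$ is far from $\mu$, then some fixed quadratic bet against $\mu$ has won a large amount. Its proof compares $\hat w$ with a competitor along their geometric interpolation. The penalty in \eqref{eq:est} is convex along this path whatever the norm, and this reduces the problem to one dimension.

\paragraph{Related work.}
On the real line, \citet{catoni2012} attained the Gaussian radius $\sigma\sqrt{2L/n}$ to first order when $L=o(n)$, and \citet{lee2022a} removed the need to know $\sigma$. For scalar data with a known moment bound, \citet{vanparys2026} derive optimal estimators from a least favourable pair of distributions, and the extremal pair for the variance appears in \citet{nishiyama2020}. The case $d=1$ of our exponent, with $\sigma$ known, is thus not new.

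In higher dimensions, \citet{lugosi2019a} obtained the Gaussian rate up to a constant, and \citet{lugosi2019b} treated general norms. The directional bounds of \citet{catoni2017} lead to the Gaussian radius multiplied by Jung's constant $\sqrt{2d/(d+1)}$. \citet{lee2022b} removed this factor when the effective dimension is much larger than $L^2$. \citet{gupta2024} lowered it slightly when $d\ll L\ll n$, and singled out the regime $n\asymp L$ as open. The recent preprint \citet{scale2026} shows, for i.i.d.\ data in the Euclidean norm, that $\sigma\sqrt{2L/n}$ is attainable to first order exactly when $d=o(L)$ and $L=o(n)$, with no knowledge of the scale. We recover that radius as $R\to0$, but do not claim it as new. Our contribution is the exact answer outside that window, where the Gaussian formula is false. We know of no earlier determination of the Euclidean exponent for any $d\geq2$ and any fixed $R$. Confidence sequences under second-moment assumptions were constructed by \citet{wang2023} for scalars and by \citet{chugg2025} for vectors.

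Several of our tools are borrowed. The first term of \eqref{eq:est} is the empirical likelihood \citep{owen2001}, whose duality with betting is used by \citet{agrawal2021}. Choosing weights to reduce a spectral norm is standard in robust statistics \citep{cheng2019}, and \citet{scale2026} penalises trimming weights spectrally. Convexity along geometric means is familiar from scatter estimation \citep{wiesel2012}. Our supermartingales are mixtures in the style of \citet{robbins1970} and \citet{cover1991}. The dimension-free one also uses Gaussian rounding \citep{barvinok2002} and the norm of \citet{bargmann1961}.

\paragraph{Notation.}
We write $x^n=(x_1,\dots,x_n)$, and $|\cdot|$ for the Euclidean norm. The product $z\cdot y=\sum_jz_jy_j$ is bilinear, also for complex vectors. The pseudo-inverse of $\Omega$ is $\Omega^+$, and $\preceq$ is the semidefinite order. We let $\kl(a,b)$ be the Kullback--Leibler divergence between Bernoulli laws, and $\F_n=\sigma(X^n)$. For a given $R>0$ we always set
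$$\rho=\sqrt{1+R^2}\,,\qquad m=\frac{R}{\rho\arsinh R}\in(0,1)\,,\qquad p=\frac{1-m}{2}\,.$$

\section{Setting}
For a positive semidefinite matrix $\Sigma$, define
$$\sigma(\Sigma)=\sup_{\|v\|_*\leq1}\sqrt{v^\top\Sigma v}\,.$$
In the Euclidean norm, $\sigma(\Sigma)^2$ is the largest eigenvalue of $\Sigma$.

\paragraph{Constrained hypotheses.}
We consider two single-step hypotheses. Both consist of laws on $\R^d$ with mean $\mu$, and they differ in the restriction on the covariance $\Sigma$:
$$\Hh_{\mu,\sigma}:\ \sigma(\Sigma)\leq\sigma\,;\qquad\qquad \Hh_{\mu,\Omega,T}:\ \Sigma\preceq\Omega\,,\ \ \Tr(\Omega^+\Sigma)\leq T\,.$$
Here $\sigma>0$, $T\geq1$, and $\Omega\neq0$ is positive semidefinite. We call $T$ the effective dimension. For $\Omega=\sigma^2\Id$, the second hypothesis bounds the largest eigenvalue by $\sigma^2$ and the trace by $T\sigma^2$. Any law with covariance $\Sigma\neq0$ belongs to $\Hh_{\mu,\Sigma,d}$.

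A superscript $\infty$ denotes the conditional extension: the conditional law of $X_t$ given $\F_{t-1}$ must almost surely lie in the single-step hypothesis, for every $t$. These extensions are conditionally constrained hypotheses in the sense of \citet{clerico2026}, and they contain the i.i.d.\ models.

\paragraph{Quadratic bets.}
Let $d_\star=(d+1)(d+2)/2$ and
$$\A=\conv\big\{aa^\top\,:\,a=(\alpha,v)\in\R\times\R^d\,,\ \alpha^2+\|v\|_*^2\leq1\big\}\,.$$
This is a compact convex set with non-empty interior in the $d_\star$-dimensional space of symmetric matrices. Given $\mu$ and $s>0$, let $e_A(x)=\xi^\top A\xi$, where $\xi=(1,(x-\mu)/s)$. Each $e_A$ with $A\in\A$ is an e-variable for $\Hh_{\mu,s}$, because $\E[(\alpha+v\cdot(X-\mu)/s)^2]\leq\alpha^2+\|v\|_*^2$. In the Euclidean case, the $e_A$ with $\Tr A=1$ are the factors of the minimal complete class of \citet{clerico2026}. The wealth of the best constant bet in hindsight is
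$$\W_n(\mu,s)=\max_{A\in\A}\prod_{i=1}^ne_A(x_i)\geq1\,.$$

\paragraph{The estimator.}
For $w\in(0,\infty)^n$, not necessarily normalised, let
$$D(w)=-\frac1n\sum_i\log(nw_i)\,,\qquad V(w)=\sup_{\|v\|_*\leq1}\sum_{i<j}w_iw_j\big(v\cdot(x_i-x_j)\big)^2\,,$$
$$F(w)=D(w)+m\log\sum_iw_i+p\log V(w)\,.$$
Since $m+2p=1$, the function $F$ is invariant under scaling of $w$. On probability vectors it coincides with \eqref{eq:est}.

We call a sample \emph{degenerate} if some point occurs at least $(1-p)n$ times. Such a point is unique, as $p<1/2$, and we define $\hat\mu_{n,R}$ to be that point. For any other sample we set $\hat\mu_{n,R}=\sum_i\hat w_ix_i$, with $\hat w$ given by the next lemma.

\begin{lemma}\label{lem:exist}
For a non-degenerate sample, $F$ is convex in $\log w$ and has a unique minimiser $\hat w$ among positive probability vectors. The map $x^n\mapsto\hat\mu_{n,R}$ is Borel.
\end{lemma}
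\begin{proof}
See Appendix \ref{app:exist}.
\end{proof}

\section{Pathwise inequality}
Nothing in this section is random. We first translate wealth into weights. Say that $w\in(0,\infty)^n$ is \emph{compatible} with $(\mu,s)$ if every affine function $\ell:\R^d\to\R$ satisfies
$$\sum_iw_i\,\ell(x_i)^2\leq\ell(\mu)^2+s^2\|\nabla\ell\|_*^2\,.$$

\begin{lemma}\label{lem:dual}
There is a $w$ compatible with $(\mu,s)$ such that $nD(w)=\log\W_n(\mu,s)$. Moreover, every compatible $w$ satisfies $\sum_iw_i\leq1$ and $V(w)\leq s^2$.
\end{lemma}
\begin{proof}
Let $A$ attain the maximum in $\W_n(\mu,s)$, and put $w_i=1/(ne_A(x_i))$. Then $nD(w)=\log\W_n(\mu,s)$. Differentiating the log-wealth at $A$ towards any $A'\in\A$ gives $\sum_iw_ie_{A'}(x_i)\leq1$. For rank-one $A'$ this is compatibility, by homogeneity.

Now let $w$ be compatible and $\|v\|_*\leq1$, and put $t_i=v\cdot(x_i-\mu)$. The matrix $\sum_iw_i(1,t_i)(1,t_i)^\top$ is dominated by $\mathrm{diag}(1,s^2)$. Its first entry is $\sum_iw_i$, and its determinant is $\sum_{i<j}w_iw_j(t_i-t_j)^2$.
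\end{proof}

The next lemma says that second moments on the line are best exploited by two-point measures. For probability measures it is due to \citet{nishiyama2020,nishiyama2021}. We give the parallel-sum argument from the theory of operator means \citep{kubo1980}.

\begin{lemma}\label{lem:twopoint}
Let $t_1,\dots,t_n$ and $t_+\neq t_-$ be real numbers. Let $w,w'\in(0,\infty)^n$ and $\pi_\pm,\pi'_\pm>0$. Assume that, for every affine $f:\R\to\R$,
$$\sum_iw_if(t_i)^2\leq\sum_\pm\pi_\pm f(t_\pm)^2\,,\qquad\sum_iw_i'f(t_i)^2\leq\sum_\pm\pi'_\pm f(t_\pm)^2\,.$$
Then $\sum_iw_i^{1-\varepsilon}(w_i')^{\varepsilon}\leq\sum_\pm\pi_\pm^{1-\varepsilon}(\pi'_\pm)^\varepsilon$ for all $\varepsilon\in(0,1)$.
\end{lemma}
\begin{proof}
For $a,b>0$, let $a:b=ab/(a+b)=\min_{f\in\R}\{af^2+b(1-f)^2\}$. For $r>0$ and affine $f$, we have
$$\sum_iw_i:(rw_i')\leq\sum_\pm\big\{\pi_\pm f(t_\pm)^2+r\pi'_\pm(1-f(t_\pm))^2\big\}\,.$$
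The two values $f(t_\pm)$ are arbitrary, so $\sum_iw_i:(rw'_i)\leq\sum_\pm\pi_\pm:(r\pi'_\pm)$. Integrate this against $r^{-1-\varepsilon}\,dr$, using
$\int_0^\infty(a:rb)\,r^{-1-\varepsilon}dr=a^{1-\varepsilon}b^\varepsilon\int_0^\infty\frac{r^{-\varepsilon}}{1+r}dr$.
\end{proof}

The last ingredient is a scalar inequality. It is the only place where the exact value of $m$ matters.

\begin{lemma}\label{lem:calc}
Let $\eta,\zeta\in\R$ satisfy $\sinh(\eta+\zeta)=R\cosh\eta$. Then there is $\tau\in[-\eta,\zeta)$ with
\begin{equation}\label{eq:calc}
\log\cosh\zeta-\log\cosh\tau+m(\zeta-\tau)\tanh\eta\geq\log\rho\,.
\end{equation}
Moreover, $1-p>\rho^{-2}$ and $\kl(1-p,\rho^{-2})\geq\log\rho$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:calc}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:path}
For every norm on $\R^d$, every sample $x^n$, every $\mu\in\R^d$, and all $R,s>0$,
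$$\|\hat\mu_{n,R}-\mu\|\geq Rs\qquad\Longrightarrow\qquad\W_n(\mu,s)\geq(1+R^2)^{n/2}\,.$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dual}, it suffices to show that $D(w)\geq\log\rho$ for every $w$ compatible with $(\mu,s)$. Write $c=\hat\mu_{n,R}$. Increasing $s$ preserves compatibility, so we may assume that $\|\mu-c\|=Rs$. Choose $v$ with $\|v\|_*=1$ and $v\cdot(\mu-c)=Rs$.

Suppose first that the sample is degenerate. Let $q\geq1-p$ be the frequency of $c$, and let $\omega$ be the total $w$-weight of its copies. Compatibility with $\ell(x)=1-R\,v\cdot(x-\mu)/s$ gives $\omega\rho^4\leq\rho^2$. Since $\sum_iw_i\leq1$, the log-sum inequality and Lemma \ref{lem:calc} yield
$$D(w)\geq\kl(q,\omega)\geq\kl(1-p,\rho^{-2})\geq\log\rho\,.$$

From now on the sample is non-degenerate. Let $\phi=D(\hat w)\geq0$ and $\lambda=V(\hat w)^{1/2}>0$, and note that $\hat w$ is compatible with $(c,\lambda)$. For $\varepsilon\in(0,1)$, define
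$$w^{(\varepsilon)}_i=\hat w_i^{1-\varepsilon}w_i^{\varepsilon}\,,\qquad Z_\varepsilon=\sum_iw_i^{(\varepsilon)}\,.$$
Then $D(w^{(\varepsilon)})=(1-\varepsilon)\phi+\varepsilon D(w)$. By H\"older's inequality and Lemma \ref{lem:dual}, $V(w^{(\varepsilon)})\leq\lambda^{2(1-\varepsilon)}s^{2\varepsilon}$. Hence $F(\hat w)\leq F(w^{(\varepsilon)})$ implies
\begin{equation}\label{eq:A}
D(w)-\phi\geq2p\log\frac\lambda s-\frac m\varepsilon\log Z_\varepsilon\,.
\end{equation}
The arithmetic--geometric mean inequality applied to $w^{(\varepsilon)}$ gives a second bound,
\begin{equation}\label{eq:B}
(1-\varepsilon)\phi+\varepsilon D(w)\geq-\log Z_\varepsilon\,.
\end{equation}

It remains to bound $Z_\varepsilon$, which we do by projecting along $v$. Since $v\cdot c\neq v\cdot\mu$, the points $(v\cdot c,\lambda)$ and $(v\cdot\mu,s)$ of the upper half-plane lie on a semicircle centred at some $(o,0)$, with some radius $\varrho$. So there are $\eta,\zeta\in\R$ with
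$$v\cdot c=o-\varrho\tanh\eta\,,\quad\lambda=\frac{\varrho}{\cosh\eta}\,,\qquad v\cdot\mu=o+\varrho\tanh\zeta\,,\quad s=\frac{\varrho}{\cosh\zeta}\,.$$
The relation $v\cdot(\mu-c)=Rs$ becomes $\sinh(\eta+\zeta)=R\cosh\eta$. On the two points $t_\pm=o\pm\varrho$, consider the laws
$$\pi_\pm=\frac{e^{\mp\eta}}{2\cosh\eta}\,,\qquad\pi'_\pm=\frac{e^{\pm\zeta}}{2\cosh\zeta}\,.$$
The first has mean $v\cdot c$ and variance $\lambda^2$. The second has mean $v\cdot\mu$ and variance $s^2$. By compatibility, Lemma \ref{lem:twopoint} applies to $\hat w$ and $w$, with $t_i=v\cdot x_i$. Writing $\tau_\varepsilon=-\eta+\varepsilon(\eta+\zeta)$, it gives
\begin{equation}\label{eq:Z}
-\log Z_\varepsilon\geq(1-\varepsilon)\log\cosh\eta+\varepsilon\log\cosh\zeta-\log\cosh\tau_\varepsilon\,.
\end{equation}

Insert \eqref{eq:Z} in \eqref{eq:A} and let $\varepsilon\downarrow0$. As $\lambda/s=\cosh\zeta/\cosh\eta$ and $2p+m=1$, we obtain
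\begin{equation}\label{eq:A0}
D(w)-\phi\geq\log\cosh\zeta-\log\cosh\eta+m(\eta+\zeta)\tanh\eta\,.
\end{equation}
Now add $(1-\varepsilon)$ times \eqref{eq:A0} to \eqref{eq:B}, and use \eqref{eq:Z} again. The terms in $\phi$ cancel, leaving
$$D(w)\geq\log\cosh\zeta-\log\cosh\tau_\varepsilon+m(\zeta-\tau_\varepsilon)\tanh\eta\,.$$
This holds for $\varepsilon\in(0,1)$, and by continuity for $\varepsilon=0$. As $\tau_\varepsilon$ ranges over $[-\eta,\zeta)$, Lemma \ref{lem:calc} concludes the proof.
\end{proof}

The proof can also be read as an information inequality. Let $Q_n$ be the empirical measure, and let $P$ be any law with mean $\mu_P$ and covariance $\Sigma_P$. Sharing the $P$-mass of each sample point equally among its copies gives compatible weights with $D(w)=\KL(Q_n\|P)$, whenever this divergence is finite. Therefore
$$\KL(Q_n\|P)<\tfrac12\log(1+R^2)\qquad\Longrightarrow\qquad\|\hat\mu_{n,R}-\mu_P\|\leq R\,\sigma(\Sigma_P)\,.$$
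A single point is thus close to the means of all plausible laws, each on its own scale.

\section{Confidence spheres}
To turn Theorem \ref{thm:path} into a deviation bound, we need a test supermartingale that nearly earns $\W_n(\mu,s)$. A uniform mixture suffices in fixed dimension.

\begin{theorem}\label{thm:anynorm}
Let $P\in\Hh_{\mu,\sigma}^\infty$. Then \eqref{eq:intro} holds for all $n\geq1$ and $R>0$. Moreover, if $\delta\in(0,1)$ and $R_n^2=\big(e(n+1)^{d_\star}/\delta\big)^{2/n}-1$, then
$$P\big(\|\hat\mu_{n,R_n}-\mu\|<R_n\sigma\ \text{ for all }n\geq1\big)\geq1-\delta\,.$$
\end{theorem}
\begin{proof}
Take $s=\sigma$, and let $M_n$ be the average of $\prod_{t\leq n}e_A(X_t)$ over $A$ uniform in $\A$. This is a test supermartingale. Let $A^\star$ attain $\W_n(\mu,\sigma)$. The set $(nA^\star+\A)/(n+1)\subseteq\A$ has relative volume $(n+1)^{-d_\star}$, and on it $e_A\geq\frac n{n+1}e_{A^\star}$. So $\W_n(\mu,\sigma)\leq e(n+1)^{d_\star}M_n$. Combine Theorem \ref{thm:path} with the inequalities of Markov and Ville.
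\end{proof}

The next result does not involve the ambient dimension. The integer $k$ appears only in the analysis.

\begin{theorem}\label{thm:dimfree}
Let $P\in\Hh_{\mu,\Omega,T}^\infty$ and $\sigma=\sigma(\Omega)$. Fix $\delta\in(0,1)$ and an integer $k\geq2$, and let $\kappa=(2k-1)/(2k-3)$.
\begin{enumerate}
\item[(i)] Fix $n\geq1$ and $t>0$. Let $L=\log(1/\delta)$ and $R^2=e^{2(L+t)/n}-1$. With probability at least $1-\delta$,
$$\|\hat\mu_{n,R}-\mu\|<R\sigma\sqrt{\kappa\,(1+kT/t)}\,.$$
\item[(ii)] Fix $a\in(0,1]$ and numbers $t_n>0$. Let $L_n=\log\frac{(2+\log n)^{1+a}}{a\delta}$ and $R_n^2=e^{2(L_n+t_n)/n}-1$. With probability at least $1-\delta$, simultaneously for all $n\geq1$,
$$\|\hat\mu_{n,R_n}-\mu\|<R_n\sigma\sqrt{\kappa\,(1+3kT/t_n)}\,.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y_t=(\Omega^+)^{1/2}(X_t-\mu)$. Almost surely, $X_t-\mu=\Omega^{1/2}Y_t$. Given the past, $Y_t$ is centred, and its covariance is at most $\Id$ and has trace at most $T$. For $\theta=(\alpha,z_1,\dots,z_k)\in\C\times(\C^d)^k$, define
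$$q_\theta(y)=|\alpha+z_1\cdot y|^2+\sum_{l=2}^k|z_l\cdot y|^2\,,\qquad J_n(u)=\frac1{n!}\int\prod_{t=1}^nq_\theta(\sqrt u\,Y_t)\,\mathsf g(d\theta)\,.$$
Here $u\in(0,1)$, and $\mathsf g$ is the standard complex Gaussian measure, whose coordinates have $\E|\theta_j|^2=1$. Let $c_j$ be the coefficients in $(1-u)^{-kT}=\sum_{j\geq0}c_ju^j$. We need two facts about $J_n$, both proved in Appendix \ref{app:mix}.

\begin{lemma}\label{lem:round}
Almost surely, $\W_n(\mu,\sigma\sqrt{\kappa/u})\leq J_n(u)$ for all $n$ and $u$.
\end{lemma}

\begin{lemma}\label{lem:fock}
We have $J_n(u)=\sum_{j=0}^nc_ju^jU_{n,j}$, where the $U_{n,j}\geq0$ are $\F_n$-measurable and do not depend on $u$, $U_{n,0}=1$, and $\E_P[U_{n,j}]\leq1$. Moreover, for each $x\in[0,1]$, the process $M_n^x=\sum_{j=0}^n\binom njx^j(1-x)^{n-j}U_{n,j}$ is a test supermartingale.
\end{lemma}

For (i), take $1/u=1+kT/t$. Then $\E_P[J_n(u)]\leq(1-u)^{-kT}\leq e^t$. By Theorem \ref{thm:path} and Lemma \ref{lem:round}, failure of the bound implies $J_n(u)\geq e^{L+t}$. This has probability at most $\delta$.

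For (ii), let $M_n$ be the mixture of the $M^x_n$ under the probability density $a/(x\log^{1+a}(e/x))$ on $(0,1]$. For $j\geq1$, the coefficient of $U_{n,j}$ in $M_n$ is $\frac aj\E[\log^{-1-a}(e/B)]$, where $B\sim\mathrm{Beta}(j,n-j+1)$. We have $\E[\log(1/B)]=\sum_{i=j}^n1/i\leq1+\log n$. By Jensen's inequality, the coefficient is therefore at least $a/(j(2+\log n)^{1+a})$.

With probability at least $1-\delta$, we have $M_n<1/\delta$ for all $n$. On this event, $U_{n,j}<je^{L_n}$ for all $1\leq j\leq n$. Hence, for all $n$ and $u$,
$$J_n(u)<e^{L_n}\Big(1+\frac{kTu}{(1-u)^{kT+1}}\Big)\leq\frac{e^{L_n}}{(1-u)^{2kT+1}}\leq\frac{e^{L_n}}{(1-u)^{3kT}}\,,$$
where we used $1+kTu\leq(1-u)^{-kT}$. Taking $1/u=1+3kT/t_n$ gives $J_n(u)<e^{L_n+t_n}$. Theorem \ref{thm:path} and Lemma \ref{lem:round} conclude the proof.
\end{proof}

In both proofs, $M_{n+1}/M_n$ is a non-negative quadratic polynomial in $X_{n+1}$ with predictable coefficients. The supermartingales thus have the form singled out by the complete-class theorem. Note also that $\sigma$ is needed only to draw the sphere, and never to locate its centre.

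\section{Minimax optimality}
The matching lower bound is the standard two-point argument, applied to the pair of \citet{nishiyama2020}.

\begin{proposition}\label{prop:lower}
Let $R,\sigma>0$ and $\|e_1\|=1$. There are two laws $P_\pm$ on the line $\R e_1$, with means $\mu_\pm=\pm R\sigma e_1$ and covariance $\sigma^2e_1e_1^\top$, such that every estimator $\hat\mu$ satisfies
$$\max_\pm P_\pm^{\otimes n}\big(\|\hat\mu-\mu_\pm\|\geq R\sigma\big)\geq\tfrac12\,e^{-R\sqrt n}\,(1+R^2)^{-n/2}\,.$$
\end{proposition}
\begin{proof}
Let $\gamma_0=\arsinh R\leq R$. Let $P_\pm$ give mass $e^{\pm\gamma_0\epsilon}/(2\rho)$ to the point $\epsilon\rho\sigma e_1$, for $\epsilon\in\{-1,1\}$. These laws have the stated moments. The open balls of radius $R\sigma$ around $\mu_+$ and $\mu_-$ are disjoint. So the sum of the two error probabilities is at least
$$\sum_{x^n}\min_\pm P_\pm^{\otimes n}(\{x^n\})=\rho^{-n}\,\E\big[e^{-\gamma_0|\epsilon_1+\dots+\epsilon_n|}\big]\geq\rho^{-n}e^{-\gamma_0\sqrt n}\,,$$
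where the $\epsilon_i$ are independent uniform signs.
\end{proof}

The \emph{minimax radius} of a model is the infimum of the $r$ for which some estimator based on $n$ observations has $P(\|\hat\mu-\mu\|>r)\leq\delta$ throughout the model. Competing estimators may use all the parameters of the model other than $\mu$.

\begin{theorem}\label{thm:minimax}
\begin{enumerate}
\item[(i)] Fix any norm on $\R^d$ and any $R,\sigma>0$. Then
$$\lim_{n\to\infty}\frac1n\log\,\inf_{\hat\mu}\,\sup_{\mu}\sup_{P\in\Hh_{\mu,\sigma}^\infty}P\big(\|\hat\mu-\mu\|\geq R\sigma\big)=-\frac12\log(1+R^2)\,.$$
The limit is unchanged if $P$ is restricted to i.i.d.\ laws. It is attained by $\hat\mu_{n,R}$, for all $\sigma$ at once.
\item[(ii)] Let the norm, $d$, $T$ and $\delta$ depend on $n$, with $L=\log(1/\delta)\to\infty$ and $L=O(n)$. The minimax radius is
$$(1+o(1))\,\sigma\sqrt{e^{2L/n}-1}$$
in each of the following models, where $\mu$ ranges over $\R^d$:
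\begin{enumerate}
\item[(a)] any norm, i.i.d.\ data from $\Hh_{\mu,\sigma}$, and $d=o(L)$;
\item[(b)] the Euclidean norm, data from $\Hh^\infty_{\mu,\sigma^2\Id,T}$ or from its i.i.d.\ submodel, any $d$, and $T=o(L)$.
\end{enumerate}
It is attained by $\hat\mu_{n,R}$, for an $R$ that does not depend on $\sigma$. If $\log\log n=o(L)$, it is also attained at time $n$ by a sequence of spheres that is valid at all times.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem \ref{thm:anynorm} and Proposition \ref{prop:lower}.

For the upper bound in (ii), apply Theorem \ref{thm:dimfree}(i). In case (a), take $\Omega$ to be the true covariance and $T=d$. (If the covariance vanishes, then $\hat\mu_{n,R}=\mu$.) In case (b), take $\Omega=\sigma^2\Id$. Choose $\varepsilon=(T/L)^{1/3}$, $t=\varepsilon L$, and $k=\lceil1/\varepsilon\rceil+1$. Then $\kappa$ and $1+kT/t$ are both $1+O(\varepsilon)$. Since $L/n$ is bounded, we also have $R^2=(1+O(\varepsilon))(e^{2L/n}-1)$. For the last claim, use Theorem \ref{thm:dimfree}(ii) in the same way, with $a=1$ and $t_n=\varepsilon L_n$.

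For the lower bound, fix $\varepsilon\in(0,1)$ and let $R^2=e^{2(1-\varepsilon)L/n}-1$. Then $R\sqrt n=O(\sqrt L)$. The laws of Proposition \ref{prop:lower} belong to each model. They force an error of at least $R\sigma$ with probability at least $\frac12e^{-(1-\varepsilon)L-O(\sqrt L)}$, which eventually exceeds $\delta$. Finally, let $\varepsilon\downarrow0$.
\end{proof}

\section{Examples}

\paragraph{The real line.}
For $d=1$ the estimator is a classical one. Let $a_i=1-p+p(x_i-c)^2/\lambda^2$. For a positive probability vector $w$,
$$p\log V(w)=\min_{c\in\R,\,\lambda>0}\Big\{p\log\lambda^2+\log\sum_iw_ia_i\Big\}\,,$$
and the minimum is attained only at the weighted mean and standard deviation. For fixed $(c,\lambda)$, the minimum of $D(w)+\log\sum_iw_ia_i$ over $w$ is $\frac1n\sum_i\log a_i$. Exchanging the two minimisations shows that, for a non-degenerate sample, $\hat\mu_{n,R}$ is the location part of the minimiser of
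$$n\log\lambda+\frac{\nu+1}2\sum_i\log\Big(1+\frac{(x_i-c)^2}{\nu\lambda^2}\Big)\,,\qquad\nu=\frac{1+m}{1-m}\,.$$
This is the joint location--scale maximum likelihood estimator of a Student law with $\nu$ degrees of freedom \citep{kent1991}. It therefore attains the minimax exponent over all laws of finite variance, most of which bear no resemblance to a Student law. For $R=1$ we have $\nu\approx9.1$, and $\nu\to1$ as $R\to\infty$. When $L\ll n$, the choice $R^2\approx2L/n$ gives $\nu\approx3n/L$.

\paragraph{Euclidean means.}
For $R=1$ the optimal exponent is $\frac12\log2\approx0.347$. Combining optimal scalar estimators in all directions with Jung's theorem guarantees only $\frac12\log(1+\frac{d+1}{2d})$. This tends to $0.203$ as $d$ grows, which corresponds to about $70\%$ more observations.

The same estimator has the optimal order of error in every dimension. Suppose that the conditional covariances have eigenvalues at most $\sigma^2$ and trace at most $\tau\geq\sigma^2$, and that $L\leq n/4$. Theorem \ref{thm:dimfree}(i), with $k=2$ and $t=L$, gives
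$$|\hat\mu_{n,R}-\mu|^2\leq24\,\frac{2\tau+\sigma^2L}{n}$$
with probability at least $1-\delta$. This is the rate of \citet{lugosi2019a}, here under martingale dependence, with $R$ depending on $n$ and $\delta$ alone.

\paragraph{Second-moment matrices.}
Apply the estimator to the matrices $X_tX_t^\top$, with the operator norm on symmetric matrices. The dual ball is the convex hull of the matrices $\pm uu^\top$ with $|u|=1$. The constraint thus reads $\sup_{|u|=1}\Var((u\cdot X)^2)\leq\sigma^2$, and the estimate $\sum_i\hat w_iX_iX_i^\top$ is positive semidefinite. The pair of Proposition \ref{prop:lower} embeds in this model after a translation, by taking $X=\sqrt{C\pm\rho\sigma}\,u$ with a fixed unit vector $u$ and $C>\rho\sigma$. So the minimax exponent for estimating $\E[XX^\top]$ to within $R\sigma$ is again $\frac12\log(1+R^2)$.

\section{Discussion}
We have found the exact exponential cost of confidence in mean estimation under a variance constraint. It is set by two laws on two points of a line. Higher dimension, a non-Euclidean norm, an unknown scale, martingale dependence, and continuous monitoring all leave it unchanged. This complements the complete-class theorem of \citet{clerico2026}. That theorem compares quadratic products with the other e-processes for the conditional null. Theorem \ref{thm:minimax} shows that, in the minimax exponent, they also match every procedure that is valid only for i.i.d.\ data.

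Our results are sharp when the confidence term dominates the effective dimension, and we do not claim more. When $T$, $L$ and $n$ are all proportional, Theorem \ref{thm:dimfree} has the right order in the Euclidean norm, but we do not know the exact constant. The polynomial factor in \eqref{eq:intro} is certainly not optimal. For general norms, one would also like to replace $T$ by a Rademacher average, as in \citet{lugosi2019b}. The estimator depends on the confidence level through $R$, and some such dependence is unavoidable when the variance is unknown \citep{devroye2016}. Evaluating its objective takes one eigenvalue computation in the Euclidean case, but can be hard for other norms.

Finally, the reduction to one dimension used only that $V$ is homogeneous and log-convex in $\log w$. Other constraints share these properties, such as bounds on $\sup_v\E|v\cdot(X-X')|^q$ for an independent copy $X'$. It would be interesting to know which constrained hypotheses have a minimax exponent given by two laws.

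\appendix

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}
As a function of $\log w$, the term $D$ is affine, and $\log V$ is a supremum of log-sum-exp functions. The term $m\log\sum_iw_i$ is convex, and strictly so along every line that is not parallel to $(1,\dots,1)$. Hence $F$ is convex and has at most one minimiser up to scaling.

For existence, let $w$ be a positive probability vector, and let $w_i\geq1/n$ be its largest entry. Put $J=\{j:x_j\neq x_i\}$. Non-degeneracy gives $|J|>pn$. For a constant $c_0>0$ depending only on the sample,
$$V(w)\geq\max_{j\in J}w_iw_j\|x_i-x_j\|^2\geq c_0\prod_{j\in J}w_j^{1/|J|}\,.$$
Therefore
$$F(w)\geq\Big(\frac1n-\frac p{|J|}\Big)\sum_{j\in J}\log\frac1{w_j}+\frac1n\sum_{j\notin J}\log\frac1{w_j}+p\log c_0-\log n\,.$$
All coefficients are positive, and there are finitely many possible $J$. So $F$ tends to infinity at the boundary of the simplex, and its minimum is attained.

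The non-degenerate samples form an open set, on which $F$ is jointly continuous in $(x^n,w)$. The pair $(x^n,w)$ lies in the graph of $\hat w$ exactly when $F(w)\leq F(w')$ for all rational $w'$. This graph is Borel, and hence so is $\hat w$ \citep[Theorem 14.12]{kechris1995}. On degenerate samples, measurability is clear. \qed

\section{Proof of Lemma \ref{lem:calc}}\label{app:calc}
Let $\gamma_0=\arsinh R$ and $\vartheta=\tanh\gamma_0=R/\rho$, so that $m=\vartheta/\gamma_0$. Put $b=1-m$, $N=1-m^2$, and $B=\vartheta^2-N$. We use the inequalities
\begin{equation}\label{eq:facts}
b\leq N\leq\vartheta^2\,,\qquad3mb\leq\vartheta^2\leq3b\,.
\end{equation}
The first is clear, and the second is equivalent to $\sinh\gamma_0\geq\gamma_0$. The third is equivalent to $\gamma_0\coth\gamma_0\leq1+\gamma_0^2/3$. The fourth follows from
$$\frac1m=\sum_{j\geq0}\frac{\vartheta^{2j}}{2j+1}\geq\sum_{j\geq0}\Big(\frac{\vartheta^2}3\Big)^j\,.$$
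In particular, $B\geq0$ and $p=b/2<\vartheta^2=1-\rho^{-2}$.

\paragraph{Reduction to two inequalities.}
We regard all quantities as functions of $y=\tanh\eta\in(-1,1)$, and set
$$h=1-y^2\,,\qquad\gamma=\eta+\zeta=\arsinh(R/\sqrt h)\,,\qquad G=\tanh\gamma\,,\qquad z=yG\,.$$
We have $(1-z^2)\cosh^2\gamma=1+h\sinh^2\gamma=\rho^2$. Together with $\cosh\zeta/\cosh\eta=(1-z)\cosh\gamma$, this gives
\begin{equation}\label{eq:G}
G^2=\vartheta^2+(1-\vartheta^2)z^2\,,\qquad\log\cosh\zeta-\log\cosh\eta=\log\rho-\artanh z\,.
\end{equation}
Let $I(x)=x\artanh x+\frac12\log(1-x^2)$, and define
$$\Delta(y)=\artanh z-my\gamma\,,\qquad K(y)=\log\cosh\eta-my\eta+I(my)\,.$$
The left side of \eqref{eq:calc} equals $\log\rho-\Delta(y)$ at $\tau=-\eta$. It equals $\log\rho+K(y)-\Delta(y)$ at $\tau=-\artanh(my)$.

We use the first choice when $y\leq0$, and the second when $y>0$. The first lies in $[-\eta,\zeta)$ because $\gamma>0$. The second exceeds $-\eta$, and it is clearly below $\zeta$ if $\zeta\geq0$. Suppose that $\zeta<0$. From $R=\sinh\zeta+y\cosh\zeta<e^\zeta$ we get $\log R<\zeta<0$. Hence
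$$\tanh\zeta+y=\frac R{\cosh\zeta}>\frac{R}{\cosh\log R}=2\vartheta^2>by\,,$$
so $\tanh\zeta>-my$, as required. Since $\Delta$ is odd, it remains to show that $0\leq\Delta\leq K$ on $[0,1)$.

\paragraph{Derivatives.}
Direct differentiation gives $\gamma'=z/h$, $G'=(1-G^2)z/h$, and $(\artanh z)'=G/h$. It follows that
$$\Delta'=mG+\frac{bG}h-m\gamma\,,\qquad K'=\frac{by}h-m\eta+m\artanh(my)\,.$$
Both $\Delta$ and $K$ vanish at $y=0$ together with their first derivatives. For $\Delta'$, this is the identity $\vartheta=m\gamma_0$ that defines $m$. Differentiating again and using \eqref{eq:G}, we find
\begin{align*}
h^2\Delta''&=z\,(3b-G^2+mz^2)=(3b-\vartheta^2)z+(\vartheta^2-b)z^3\,,\\
h^2K''&=b(1+y^2)-mh+\frac{m^2h^2}{1-m^2y^2}=b^2+\frac{N^2y^2}{1-m^2y^2}=b^2+\frac{N^2z^2}{N+B(1-z^2)}\,.
\end{align*}
For $y\in[0,1)$ we have $z\in[0,1)$, so $\Delta''\geq0$ by \eqref{eq:facts}. Next, use $N^2/(N+x)\geq N-x$ with $x=B(1-z^2)$:
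\begin{align*}
h^2(K''-\Delta'')&\geq b^2-(3b-\vartheta^2)z+(N-B)z^2-(\vartheta^2-b)z^3+Bz^4\\
&=(1-z)^2\big\{b^2+(B-mb)z+Bz^2\big\}\\
&=(1-z)^2\big\{b^2(1-z)+(\vartheta^2-3mb)z+Bz^2\big\}\,.
\end{align*}
Both equalities follow by expanding, with $\vartheta^2=B+N$, $N=b^2+2mb$, and $m+b=1$. The last line is non-negative by \eqref{eq:facts}. Integrating twice gives $0\leq\Delta\leq K$, which proves \eqref{eq:calc}.

Finally, for $y>0$ we have shown that $\log\cosh\zeta+my\zeta+I(my)\geq\log\rho$. As $y\uparrow1$ we have $\zeta\to\log R$, and the left side tends to
$$\log\frac{1+R^2}{2R}+m\log R+I(m)=\kl(1-p,\rho^{-2})\,.$$
This proves the last claim. \qed

\section{The Gaussian mixture}\label{app:mix}
For a polynomial $f=\sum_\beta f_\beta\theta^\beta$, write
$$\|f\|_{\mathsf g}^2=\int|f|^2\,d\mathsf g=\sum_\beta|f_\beta|^2\beta!\,.$$
If $f$ is homogeneous of degree $n$, the Cauchy--Schwarz inequality and the multinomial theorem give
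\begin{equation}\label{eq:kernel}
|f(\theta)|^2\leq\|f\|^2_{\mathsf g}\,|\theta|^{2n}/n!\,.
\end{equation}
Expanding the product, we can write $\prod_{t\leq n}q_\theta(Y_t)=\sum_{f\in\mathcal P_n}|f(\theta)|^2$. Here $\mathcal P_n$ is a list of $k^n$ homogeneous polynomials of degree $n$, with $\mathcal P_0=\{1\}$. Each $f\in\mathcal P_n$ has $k$ successors in $\mathcal P_{n+1}$, namely $(\alpha+z_1\cdot Y_{n+1})f$ and $(z_l\cdot Y_{n+1})f$ for $l\geq2$.

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $y_t=\sqrt u\,Y_t$ and $s=\sigma\sqrt{\kappa/u}$. For $v\in\R^d$ we have
$$\frac{v\cdot(X_t-\mu)}s=\frac{\Omega^{1/2}v}{\sigma}\cdot\frac{y_t}{\sqrt\kappa}\,,\qquad\frac{|\Omega^{1/2}v|}\sigma\leq\|v\|_*\,.$$
So, for $A$ attaining $\W_n(\mu,s)$, the value $e_A(X_t)>0$ is a quadratic form in $(1,y_t/\sqrt\kappa)$. Its matrix does not depend on $t$, is positive semidefinite, and has trace at most one. Completing the square,
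$$e_A(X_t)=\big(\alpha+a\cdot y_t/\sqrt\kappa\big)^2+y_t^\top By_t/\kappa\,,$$
with $\alpha\in\R$, $a\in\R^d$, $B\succeq0$, and $\alpha^2+|a|^2+\Tr B\leq1$.

Keep the data fixed, and let $b_1,\dots,b_{2k-1}$ be independent $N(0,B/(2k-1))$ vectors. Define $\theta$ by this $\alpha$, by $z_1=a/\sqrt\kappa+ib_1$, and by $z_l=b_{2l-2}+ib_{2l-1}$ for $l\geq2$. Then $\E|\theta|^2\leq1$, and
$$q_\theta(y_t)=\big(\alpha+a\cdot y_t/\sqrt\kappa\big)^2+\chi_t\,y_t^\top By_t\,,$$
where $(2k-1)\chi_t$ is chi-squared with $2k-1$ degrees of freedom. We have $\E[\log\chi_t]\geq-\log\E[1/\chi_t]=-\log\kappa$. The function $\log q_\theta(y_t)$ is convex and non-decreasing in $\log\chi_t$, so Jensen's inequality gives $\E[\log q_\theta(y_t)]\geq\log e_A(X_t)$.

On the other hand, applying \eqref{eq:kernel} to each term of the expansion gives $\prod_{t\leq n}q_\theta(y_t)\leq|\theta|^{2n}J_n(u)$. Take logarithms and expectations, and use $\E[\log|\theta|^2]\leq0$.
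\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fock}]
Let $f^{(j)}$ be the part of $f$ of degree $j$ in $(z_1,\dots,z_k)$, and define
$$J_{n,j}=\frac1{n!}\sum_{f\in\mathcal P_n}\|f^{(j)}\|_{\mathsf g}^2\,,$$
which is zero unless $0\leq j\leq n$. Scaling the $Y_t$ by $\sqrt u$ multiplies $f^{(j)}$ by $u^{j/2}$, and parts of different degrees are orthogonal. Hence $J_n(u)=\sum_ju^jJ_{n,j}$. Moreover, $J_{n,0}=\|\alpha^n\|_{\mathsf g}^2/n!=1$.

Fix $f\in\mathcal P_n$. The degree-$j$ parts of its successors are $\alpha f^{(j)}+(z_1\cdot Y_{n+1})f^{(j-1)}$ and $(z_l\cdot Y_{n+1})f^{(j-1)}$. Let $\Sigma$ be the conditional covariance of $Y_{n+1}$. Since $Y_{n+1}$ is conditionally centred, the conditional expectation of the sum of their squared norms is
$$\|\alpha f^{(j)}\|_{\mathsf g}^2+\int\sum_{l=1}^k\bar z_l^\top\Sigma z_l\,|f^{(j-1)}|^2\,d\mathsf g\,.$$
The first term equals $(n+1-j)\|f^{(j)}\|^2_{\mathsf g}$. For the second, rotate each $z_l$ so that $\Sigma$ is diagonal, with eigenvalues $\nu_r\leq1$ whose sum is at most $T$. This preserves $\mathsf g$ and degrees. The second term then equals
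$$\sum_\beta|f^{(j-1)}_\beta|^2\,\beta!\sum_{l,r}\nu_r(\beta_{l,r}+1)\leq(j-1+kT)\,\|f^{(j-1)}\|^2_{\mathsf g}\,,$$
where $\beta_{l,r}$ is the exponent of the $r$-th coordinate of $z_l$. Summing over $f$, we get
$$(n+1)\,\E_P[J_{n+1,j}\mid\F_n]\leq(n+1-j)J_{n,j}+(j-1+kT)J_{n,j-1}\,.$$
Set $U_{n,j}=J_{n,j}/c_j$. Since $jc_j=(j-1+kT)c_{j-1}$, we obtain, for $1\leq j\leq n+1$,
$$\E_P[U_{n+1,j}\mid\F_n]\leq\frac{n+1-j}{n+1}\,U_{n,j}+\frac j{n+1}\,U_{n,j-1}\,.$$
Together with $U_{n,0}=1$, this gives $\E_P[U_{n,j}]\leq1$ by induction on $n$. Multiplying by $\binom{n+1}jx^j(1-x)^{n+1-j}$ and summing over $j$ gives
$$\E_P[M_{n+1}^x\mid\F_n]\leq(1-x)M_n^x+xM_n^x=M_n^x\,.$$
Since $M^x_0=1$, the proof is complete.
\end{proof}

\end{document}
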